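# Unitarity and information in quantum cosmology: the hidden degree of freedom counts the bounces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amadei, Liu and Perez showed that pure states of unimodular loop quantum cosmology become mixed across the big bang when the offset ε of the volume lattice is ignored. Their analytic treatment uses a contact interaction and two lattices, so the entropy cannot exceed log 2. We treat the massless scalar field itself, on any number N of lattices. We find the exact ε-dependence of the scattering matrix and prove that every contracting state becomes mixed. The entropy of one passage is bounded by a constant independent of N. At low curvature we compute it in closed form: it vanishes below a critical scalar momentum and is log-periodic in the cosmological constant above it. We then show that ε is conjugate to the number of bounces. In a macroscopic cyclic universe the entropy grows as the logarithm of time and approaches the maximum value log N, with no exchange of energy.

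## I. Introduction

A unitary evolution looks irreversible to an observer who has access to only some of the variables. Two things decide whether this can explain a given loss of information. The unobserved variables must couple to the observed ones, and the dynamics must be able to store enough information in them.

Perez has proposed that black hole evaporation is irreversible in just this sense [2]. The unobserved variables would be the Planckian details of a geometry that looks smooth. They would purify the radiation while carrying negligible energy, along the lines of Unruh and Wald [3].

Amadei, Liu and Perez made this concrete in unimodular loop quantum cosmology [1,4]. There the volume takes values on a lattice, and low energy observers cannot see the offset ε of that lattice. They replaced matter by an interaction at zero volume, took two lattices and a formally sharp wave packet, and found an entropy jump that tends to log 2 at low curvature. They studied the massless scalar field numerically, again on two lattices. For N lattices they anticipated a capacity growing as log N.

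Later work examined quantization ambiguities [5] and carried the mechanism to a model of the black hole interior [6]. Integrals over all lattices were introduced in [7]. Kozicki and Pawłowski recently evolved such states numerically in a cyclic universe and found no relevant extra loss of semiclassicality [8]. A scattering picture with the scalar field as clock is given in [10]. Louko, Philpott and Waller computed bound states of the operator we use, and raised its scattering on shifted lattices as an open question [9]. To our knowledge, none of these works determines the entropy analytically for the scalar field model of [1], or shows that its N sectors can be filled.

We do both here. Our tools are classical: Birkhoff's periodic connection matrix for difference equations [11], the passage to the variable conjugate to volume as in [16], and the WKB method.

The paper has two parts. Section II treats a single passage through the big bang. We solve the scattering problem, bound the entropy jump from both sides, and compute it at low curvature. Section III treats cyclic universes, where the entropy becomes arbitrarily large. Three calculations are placed in appendices.

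## II. Crossing the big bang with a massless scalar field

### A. The model and its coarse graining

We start from the variables $(b,\nu)$ of [1] and set $\lambda=\sqrt\Delta\,\ell_p$, $x=\nu/4\lambda$ and $p=2\lambda b$. The unimodular Hamiltonian is proportional to the cosmological constant
$$\Lambda=\frac{3\sin^2\lambda b}{\gamma^2\lambda^2}-\frac{4\pi Gp_\phi^2}{V^2},\qquad V=2\pi\gamma\ell_p^2|\nu| .$$
Thus $\Lambda=3H/(4\gamma^2\lambda^2)$, where $H$ acts on each lattice $x\in\epsilon+\mathbb Z$ as
$$(H_\epsilon\Psi)(x)=2\Psi(x)-\Psi(x+1)-\Psi(x-1)-\frac g{x^2}\Psi(x),\qquad g=\frac{p_\phi^2}{12\pi G\hbar^2}.\tag{1}$$
In this section $0<\epsilon<1$ and $g>0$. On these lattices (1) is the regularization used for the numerics in [1], which alters the inverse volume only at $x=0$.

States with the same $b$ on different lattices are indistinguishable at low energy. Accordingly each lattice is mapped unitarily to $L^2(-\pi,\pi)$ by
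$$\psi(p)=\frac1{\sqrt{2\pi}}\sum_{x\in\epsilon+\mathbb Z}e^{ipx}\,\Psi(x).$$
The kinetic term becomes $\omega(p)=2-2\cos p$ on every lattice.

Consider a pure state with normalized components $\psi_\epsilon$ and weights $w$. Tracing out ε gives
$$\rho=\int dw(\epsilon)\,|\psi_\epsilon\rangle\langle\psi_\epsilon|,\qquad S=-{\rm Tr}\,\rho\log\rho .\tag{2}$$
Here $w$ may be any probability measure. Finite support gives a vector of the polymer Hilbert space, and Lebesgue measure gives the space of [7]. The nonzero spectrum of ρ equals that of the kernel $\langle\psi_\epsilon,\psi_{\epsilon'}\rangle$ on $L^2(w)$.

### B. Exact solution of the scattering problem

At energy $\omega(k)$, with $0<k<\pi$, we must solve
$$\Psi(x+1)+\Psi(x-1)=(2\cos k-g/x^2)\,\Psi(x).\tag{3}$$
We treat all lattices at once by taking $x$ complex. Let $u(s)$ solve
$$u''=-g\,q\,u,\qquad q(s)=\frac1{2\cosh(s-ik)-2\cos k},\qquad u(0)=0,\quad u'(0)=1 .\tag{4}$$
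The point $s=0$ is regular singular with exponents 0 and 1, so $u$ is analytic there. Since $q=O(e^{-s})$ at infinity, $u=Cs+D+o(1)$ and $u''=O(se^{-s})$. Define
$$f(x)=e^{ikx}\Big(1+\int_0^\infty e^{-xs}u''(s)\,ds\Big),\qquad {\rm Re}\,x>-1 .\tag{5}$$
For ${\rm Re}\,x>0$, two integrations by parts give $f=x^2e^{ikx}\int_0^\infty e^{-xs}u\,ds$. Hence
$$f(x+1)+f(x-1)-2\cos k\,f(x)=e^{ikx}\int_0^\infty e^{-xs}\frac{u''}q\,ds=-\frac g{x^2}f(x).$$
So $f$ solves (3), which continues it meromorphically to the whole plane. From (5),
$$f(0)=C,\qquad f'(0)=D+ikC .$$
Also $e^{-ikx}f\to1$ as $x\to+\infty$. By the Riemann–Lebesgue lemma the same holds as $|{\rm Im}\,x|\to\infty$, uniformly for $-\frac12\le{\rm Re}\,x\le\frac32$.

The functions $\bar f(x)=\overline{f(\bar x)}$ and $f(-x)$ also solve (3). A universe contracting from $x=+\infty$ is described by
$$\bar f(x)+R_\epsilon f(x)=T_\epsilon f(-x),\qquad x\in\epsilon+\mathbb Z .\tag{6}$$
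The Wronskian $F(x+1)G(x)-F(x)G(x+1)$ of two solutions has period 1. For the pair $(f,\bar f)$ it equals $2i\sin k$. Let $W_F$ be the Wronskian of $F\in\{f,\bar f\}$ with $f(-x)$. Then (6) gives
$$T_\epsilon=\frac{2i\sin k}{W_f(\epsilon)},\qquad R_\epsilon=-\frac{W_{\bar f}(\epsilon)}{W_f(\epsilon)} .$$
Using (3) to eliminate $f(-x-1)$, we have
$$W_F(x)=F(x+1)f(-x)+F(x)f(1-x)-(2\cos k-g/x^2)F(x)f(-x).$$
In the strip $|{\rm Re}\,x|\le\frac12$ the only singularity comes from the explicit factor $g/x^2$. With $J={\rm Im}(\bar Cf'(0))$, the polar parts are
$$W_f:\ \frac{gC^2}{x^2},\qquad\qquad W_{\bar f}:\ \frac{g|C|^2}{x^2}-\frac{2igJ}x .$$
As $|{\rm Im}\,x|\to\infty$ we have $W_f\to2i\sin k$ and $W_{\bar f}=o(|e^{-2ikx}|)$. In particular $W_{\bar f}\to0$ as ${\rm Im}\,x\to-\infty$.

An entire function of period 1 that is $o(e^{2\pi|{\rm Im}\,x|})$ is constant. Since $k<\pi$, subtracting the poles determines both Wronskians:
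$$W_f=2i\sin k+\frac{\pi^2gC^2}{\sin^2\pi x},\qquad W_{\bar f}=\frac{\pi^2g|C|^2}{\sin^2\pi x}-2\pi igJ\,(\cot\pi x-i).$$

**Result 1.** *For all $g>0$, $0<k<\pi$ and $0<\epsilon<1$,*
$$T_\epsilon=\frac{\sin^2\pi\epsilon}{\sin^2\pi\epsilon+a},\qquad R_\epsilon=\frac{i|a|+\eta\,e^{-i\pi\epsilon}\sin\pi\epsilon}{\sin^2\pi\epsilon+a},\tag{7}$$
*where*
$$a=\frac{\pi^2gC^2}{2i\sin k},\qquad \eta=\frac{\pi gJ}{\sin k}\tag{8}$$
*do not depend on ε.*

Appendix A shows that $J>0$, so $\eta>0$ and $a\ne0$. Current conservation gives $|R_\epsilon|^2+|T_\epsilon|^2=1$, so the denominator in (7) never vanishes. As $\epsilon\to0$ we get $T\to0$ and $R\to-\bar C/C$, which is Dirichlet scattering on the half-lattice. This answers the question of [9] for this potential, on equally spaced lattices at fixed $k$.

### C. Every contracting state becomes mixed

The potential is summable. Hence the wave operators exist and the scattering operator is given by the stationary amplitudes [12].

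Take the same incoming state ψ on every lattice, so that the initial entropy is zero. We assume only that ψ is contracting, meaning that it is supported on $p=k\in(0,\pi)$. It may be any superposition in $k$ and $p_\phi$. Let $m$ be its probability distribution in $(k,g)$.

The outgoing state $\psi_\epsilon$ has components $R_\epsilon\psi$ at $p=-k$ and $T_\epsilon\psi$ at $p=k$. Free evolution is common to all lattices and does not affect $S$. The jump $\delta S$ is therefore the entropy (2) of these outgoing states. With $v_\epsilon=(R_\epsilon,T_\epsilon)$,
$$\langle\psi_\epsilon,\psi_{\epsilon'}\rangle=\int dm\,\langle v_\epsilon,v_{\epsilon'}\rangle .\tag{9}$$

Let $S_w(k,g)$ be the entropy of the $2\times2$ matrix $\int dw\,v_\epsilon v_\epsilon^\dagger$. Its eigenvalues are $\frac12(1\pm\sqrt{1-4d})$, where $d$ is its determinant. Put $\chi=\cot\pi\epsilon$. Then (7) gives
$$R_\epsilon/T_\epsilon=\eta\chi+i\big(|a|(1+\chi^2)-\eta\big),$$
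and the Cauchy–Binet formula gives
$$d=\frac12\iint dw\,dw'\;|T_\epsilon T_{\epsilon'}|^2(\chi-\chi')^2\big[\eta^2+|a|^2(\chi+\chi')^2\big].\tag{10}$$
The cotangent is injective on $(0,\pi)$ and $\eta>0$. So $d>0$ unless $w$ is concentrated on one lattice. Concavity of the entropy, applied to (9), now gives the following.

**Result 2.** *If at least two lattices are occupied, every contracting state satisfies*
$$\delta S\ \ge\ \int dm\,S_w(k,g)\ >\ 0 .\tag{11}$$

### D. One bounce produces a bounded amount of entropy

A broad wave packet has infinitely many orthogonal outgoing states available, so $\delta S$ might grow with N. Formula (7) prevents this.

The map $\epsilon\mapsto v_\epsilon$ is a closed analytic curve on the unit sphere $S^3\subset\mathbb C^2$. By Crofton's formula [13], its length is π times the average number of its intersections with a great sphere ${\rm Re}\langle e,v\rangle=0$.

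Multiplying this equation by $|\sin^2\pi\epsilon+a|^2$ gives a real trigonometric polynomial of degree at most 2 in $2\pi\epsilon$. For almost every $e$ it has at most four zeros. So the length is at most $4\pi$, for every $k$ and $g$.

Let $\ell(\epsilon)$ be the $m$-average of the arc length from 0 to ε. It is continuous and nondecreasing, with $\ell(1)\le4\pi$. A chord of the sphere is no longer than 2 and no longer than its arc, so
$$\|\psi_\epsilon-\psi_{\epsilon'}\|^2\le2\,|\ell(\epsilon)-\ell(\epsilon')| .$$
Choose $n$ offsets such that every ε lies within $2\pi/n$ of one of them, as measured by ℓ. Projecting on the span of the corresponding $n$ states shows that the decreasing eigenvalues $\lambda_j$ of ρ obey
$$t_n\equiv\sum_{j>n}\lambda_j\le\frac{4\pi}n<\frac{13}n .\tag{12}$$
Now apply Gibbs' inequality with the probabilities $r_j=13/[(j+12)(j+13)]$ and sum by parts. Use $t_n\le1$ for $n\le12$ and (12) otherwise:
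$$\delta S\le-\log r_1+\sum_{n\ge1}t_n\log\frac{n+14}{n+12}\le\log50+\sum_{n\ge13}\frac{26}{n(n+12)}<\log50+\frac{13}6\log2 .$$

**Result 3.** *For every contracting state and every choice of lattices and weights, $\delta S<5.5$.*

The constant is not optimized. What matters is that it does not depend on N, Λ or $p_\phi$.

Inequality (12) also implies $\lambda_j=O(j^{-2})$ uniformly. By dominated convergence, the entropy is therefore continuous in the spectrum on this class of states. In particular $\delta S\to S_w(k,g)$ when $m$ concentrates at $(k,g)$, which justifies the use of sharp packets.

### E. The jump survives at low curvature above a critical momentum

We now fix $g\neq\frac14$ and let $k\to0$, so that $\Lambda\simeq3k^2/(4\gamma^2\lambda^2)\to0$. Define
$$\sigma_\pm=\tfrac12\pm\sqrt{\tfrac14-g},\qquad B_\pm=\frac{\Gamma(2\sigma_\pm)^2}{\sigma_\pm(2\sigma_\pm-1)\Gamma(\sigma_\pm)^4},\qquad c_\pm=B_\pm(-2ik)^{1-\sigma_\pm}.$$
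Appendix B proves that
$$C=\sum_\pm c_\pm+o(k^{1-{\rm Re}\,\sigma_+}),\qquad D=-2\sum_\pm c_\pm\big(\gamma_E+\psi_0(\sigma_\pm)\big)+o(k^{1-{\rm Re}\,\sigma_+}),\tag{13}$$
where $\psi_0$ is the digamma function and $\gamma_E$ is Euler's constant.

*Subcritical case, $g<\frac14$.* The term $c_+$ dominates. Then $|a|\to\infty$, and $\eta/|a|=\frac2\pi{\rm Im}(f'(0)/C)\to0$ because $\sigma_+$ is real. By (7), $v_\epsilon-(i|a|/a,\,0)\to0$ uniformly in ε. All lattices give the same outgoing state, and $\delta S\to0$ by the continuity just established.

*Supercritical case, $g=\frac14+\mu^2$ with $\mu>0$.* Here $\sigma_\pm=\frac12\pm i\mu$. We use the identities [15]
$$|\Gamma(\tfrac12+i\mu)|^2=\frac\pi{\cosh\pi\mu},\qquad|\Gamma(1+2i\mu)|^2=\frac{2\pi\mu}{\sinh2\pi\mu},\qquad{\rm Im}\,\psi_0(\tfrac12+i\mu)=\frac\pi2\tanh\pi\mu .$$
The first two give $|B_\pm|=\coth(\pi\mu)/(2\pi\sqrt g)$. Moreover
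$$c_\pm=\sqrt{2k}\,|B_+|\,e^{-i\pi/4}e^{\mp(\pi\mu/2+i\theta)},\qquad\theta=\mu\log2k-\arg B_+ .$$
The third identity gives $J=\pi\tanh(\pi\mu)\,(|c_-|^2-|c_+|^2)+o(k)$. Substituting in (8),
$$a=-\coth^2(\pi\mu)\,\cosh^2\!\Big(\frac{\pi\mu}2+i\theta\Big)+o(1),\qquad\eta=\cosh\pi\mu+o(1).\tag{14}$$
The limiting $a$ never vanishes and the limiting η is positive. So the limiting form of (10) is a continuous, strictly positive function of θ with period π. It therefore has a positive minimum, and (11) applies.

**Result 4.** *Fix $w$, with at least two lattices occupied, and consider contracting states supported in $0<\Lambda<\Lambda_0$.*

- *If $p_\phi^2<3\pi G\hbar^2$, then $\delta S\to0$ as $\Lambda_0\to0$.*
- *If $p_\phi^2>3\pi G\hbar^2$, then $\delta S$ stays above a positive constant as $\Lambda_0\to0$. For sharp packets it is given by (7), (10) and (14), and is asymptotically invariant under $\Lambda\to e^{2\pi/\mu}\Lambda$.*

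The threshold and the discrete scale invariance are those of the fall to the centre in an inverse square potential [14].

As an example, take $\epsilon=\frac14,\frac34$ with equal weights. Then $d=\eta^2|T|^4$ and $|T|^{-2}=1+\eta^2+(2|a|-\eta)^2$. With $c=\cosh\pi\mu$,
$$\sqrt d=\frac c{1+c^2+c^2(1+c\cos2\theta)^2/(c^2-1)^2}+o(1).\tag{15}$$
The entropy is largest when $\cos2\theta=-1/c$, where the eigenvalues are $1/(1+c^2)$ and $c^2/(1+c^2)$. So the value log 2 of the contact model is approached just above threshold.

In the opposite limit, any $w$ has $d\le\int dw\,|T|^2\le(|a|-1)^{-2}$, and $|a|\simeq e^{\pi\mu}/4$. The low curvature entropy $S_w$ is then $O(\mu e^{-2\pi\mu})$. A macroscopic universe with sharp Λ and $p_\phi$ loses very little in one bounce.

## III. Cyclic universes fill the hidden sector

We now take $\Lambda<0$, so that the universe recollapses and bounces repeatedly. The results of this section do not depend on how the inverse volume is regularized. We allow $\epsilon=0$, and replace $-g/x^2$ by any real potential $V_g$ that is finite at $x=0$ and satisfies
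$$|V_g(x)+g/x^2|\le Kg/x^4\qquad(x\ne0),\tag{16}$$
with $K$ independent of $g$. Both regularizations of the scalar field used in [1] satisfy (16).

### A. The classical number of bounces

Set $h=g^{-1/2}$, $y=hx$ and $\tau=ht$, where $i\partial_t\Psi=H\Psi$. Large $p_\phi$ is then a semiclassical limit, with classical Hamiltonian $\omega(p)-y^{-2}$.

At energy $E<0$ and $y>0$ we have $dp/d\tau=2(\omega-E)^{3/2}$. So $p$ increases forever. The universe has maximal volume at even multiples of π and bounces at odd multiples. Starting from $p=0$, it reaches $p$ at time
$$\Theta(p,E)=\frac12\int_0^p\big(\omega(p')-E\big)^{-3/2}dp' .$$
The frequency of the cycles is $\Omega(E)=1/\Theta(2\pi,E)$, and $\Omega'<0$. Since ω is even and periodic, the number of bounces up to time τ is exactly $\lfloor\tau\Omega+\frac12\rfloor$.

Let α be real and smooth, with compact support in $E<0$ and $\int\alpha^2dE=1$. Let $\varrho(\Omega)$ be the density of frequencies induced by $\alpha^2dE$. The probability of $n$ bounces in this ensemble is
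$$P_n(\tau)=\int_{(n-1/2)/\tau}^{(n+1/2)/\tau}\varrho(\Omega)\,d\Omega .\tag{17}$$

### B. The lattice offset records the number of bounces

For $p>0$, the function $\Theta(p,\cdot)$ increases from 0 to ∞ on $E<0$. So the equation $\Theta(p,\mathcal E)=\tau$ defines a smooth function $\mathcal E(p,\tau)$, with $\partial_p\mathcal E<0$. Put
$$Y=(\omega(p)-\mathcal E)^{-1/2},\qquad\Sigma=\int_0^p(\omega(p')-\mathcal E)^{-1/2}dp'-\mathcal E\tau,\qquad A=\alpha(\mathcal E)\,|\partial_p\mathcal E|^{1/2}.\tag{18}$$
Then $\partial_p\Sigma=Y$ and $\partial_\tau\Sigma=-\mathcal E$. The amplitude $A$ has compact support in $p$, and $\int A^2dp=1$.

Choose $\tau_0>0$ so small that $A(\cdot,\tau_0)$ is supported in $(0,\pi)$. Prepare the state $\psi=Ae^{i\Sigma/h}|_{\tau_0}$ on every lattice. It describes a universe shortly after its maximal expansion, and its entropy is exactly zero.

Appendix C proves that the exact evolution satisfies
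$$\psi_\epsilon(\tau)=\sum_ne^{-2\pi in\epsilon}\,\psi_n+O(h),\qquad\psi_n(p)=\big(Ae^{i\Sigma/h}\big)(p+2\pi n,\tau),\quad|p|<\pi .\tag{19}$$
The error is in norm, uniformly in ε and on compact subsets of $\tau>0$. Each bounce thus multiplies the state by $e^{-2\pi i\epsilon}$. This is the sense in which ε is conjugate to the number of bounces.

Changing variables from $p$ to $E$ gives $\|\psi_n\|^2=P_n$. For $n\ne n'$, the phase of $\bar\psi_n\psi_{n'}$ has derivative
$$h^{-1}\big[Y(p+2\pi n')-Y(p+2\pi n)\big].$$
This never vanishes, because ω is periodic and $\mathcal E$ is strictly monotone in $p$. One integration by parts gives $\langle\psi_n,\psi_{n'}\rangle=O(h)$. Therefore
$$\langle\psi_\epsilon(\tau),\psi_{\epsilon'}(\tau)\rangle=\sum_nP_n(\tau)\,e^{2\pi in(\epsilon-\epsilon')}+O(h).\tag{20}$$
The overlap between two sectors is the characteristic function of the classical number of bounces.

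### C. The entropy grows logarithmically and saturates log N

From (17), $\sum_n|P_n-P_{n-1}|\le\|\varrho'\|_1/\tau$. Summation by parts then gives, for $\epsilon\neq\epsilon'$,
$$\Big|\sum_nP_ne^{2\pi in(\epsilon-\epsilon')}\Big|\le\frac{\|\varrho'\|_1}{2\tau\,|\sin\pi(\epsilon-\epsilon')|}.$$
So any finite set of sectors becomes orthogonal.

For N equally spaced lattices with equal weights, the limit of (20) is a circulant matrix. The eigenvalues of ρ then tend to the probabilities of $n$ modulo N. For large enough N these are the $P_n$ themselves.

Finally, let $\varrho_\tau$ be the step function obtained by averaging ϱ over the intervals in (17). Then
$$-\sum_nP_n\log P_n=\log\tau-\int\varrho_\tau\log\varrho_\tau\,d\Omega ,$$
and $\varrho_\tau\to\varrho$ uniformly. We have proved the following.

**Result 5.** *Assume (16) and take the initial state above.*

*(i) For any N distinct lattices with weights $w_1,\dots,w_N$,*
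$$\lim_{\tau\to\infty}\ \lim_{g\to\infty}S(\tau)=-\sum_iw_i\log w_i .\tag{21}$$
*This is the largest value compatible with the weights. For equal weights it is $\log N$.*

*(ii) For N equally spaced lattices with equal weights, $\lim_{g\to\infty}S(\tau)$ is the Shannon entropy of the number of bounces modulo N. In particular, as $\tau\to\infty$,*
$$\lim_{N\to\infty}\ \lim_{g\to\infty}S(\tau)=\log\tau-\int\varrho\log\varrho\,d\Omega+o(1).\tag{22}$$

No energy is exchanged. The distribution of Λ on each lattice is exactly conserved, and in the limit it is the same on all lattices. To see this, apply (19) at $\tau=\tau_0+ht$ with $t$ fixed, which gives
$$\langle\psi,e^{-itH_\epsilon}\psi\rangle\to\int\alpha^2e^{-itE}dE .$$
The support of α may lie arbitrarily close to zero. Hence any prescribed amount of entropy can be produced with an arbitrarily small cosmological constant.

## IV. Discussion

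The mechanism of [1] holds for the massless scalar field, for every contracting state and any set of two or more lattices that avoid zero volume. Its quantitative behaviour differs from that of the contact model in two ways. The low curvature jump requires $p_\phi^2>3\pi G\hbar^2$ and decreases exponentially for large $p_\phi$. Also, a single passage cannot use the anticipated capacity log N, however the state is prepared.

That capacity is reached over many cycles. Components with different Λ complete different numbers of bounces, and the hidden variable records this number. Low energy observers then lose the interference between these components. This is consistent with the findings of [8], which concern observables evaluated sector by sector. Such observables are insensitive to the overlaps (20).

The results have the following limits.

- Section II uses the regularization (1) on lattices that avoid $x=0$.
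- At finite Λ, the constants $a$ and η are defined by the connection problem (4). We evaluate them in closed form only as $\Lambda\to0$, and not at the single value $g=\frac14$.
- In Result 5 the limit $g\to\infty$ comes first. We do not claim monotone growth at fixed $g$.
- We have not treated the superposition of area gaps studied in the second part of [1].

For the black hole scenario, the model suggests that a large entropy accumulates through many encounters with the Planckian regime, or through many degrees of freedom. This last point is an extrapolation.

## Appendix A: Positivity of η

The solution $u$ of (4) is analytic on the half-strip ${\rm Re}\,s\ge0$, $0\le{\rm Im}\,s\le k$. Since $q$ decays exponentially there, $u=Cs+D+o(1)$ throughout, with exponentially small corrections.

On the segment $s=ir$, $0\le r\le k$, write $u=iz(r)$. Then $z(0)=0$, $z'(0)=1$ and
$$z''=\frac{g\,z}{2\cos(k-r)-2\cos k}.$$
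The coefficient is positive for $0<r\le k$. So $z$ is real and convex, with $z(k)\ge k$ and $z'(k)\ge1$.

On the line ${\rm Im}\,s=k$ the function $q$ is real, so ${\rm Im}(\overline{u'}\,u)$ is constant. At $s=ik$ it equals $z(k)z'(k)$. At infinity it equals ${\rm Im}\big(\bar C(D+ikC)\big)=J$. Hence $J\ge k>0$.

## Appendix B: The low curvature limit

We prove (13) by following $u$ through three regions. Fix a large $L$ and write $\bar\sigma={\rm Re}\,\sigma_+$. Below, $o(1)$ refers to $k\to0$ at fixed $L$, and the constants in $O(\cdot)$ depend only on $g$.

**The region $s\le Lk$.** Put $s=k\zeta$. Then $\zeta k^2q(k\zeta)\to1/(\zeta-2i)$ uniformly on $[0,L]$. The Volterra equation for $u$ gives
$$u(k\zeta)/k\ \to\ \zeta\,{}_2F_1(\sigma_+,\sigma_-;2;\zeta/2i),$$
together with the first derivative. By the hypergeometric connection formula [15], the limit equals
$$\sum_\pm A_\pm\zeta^{\sigma_\pm}\big(1+O(1/\zeta)\big),\qquad A_\pm=\frac{(-2i)^{1-\sigma_\pm}\,\Gamma(2\sigma_\pm-1)}{\Gamma(\sigma_\pm)\Gamma(1+\sigma_\pm)} .$$
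This expansion may be differentiated.

**The region $Lk\le s\le1/L$.** Here $s^2q=1+O(k/s+s^2)$. Define $\beta_\pm$ by $u=\beta_++\beta_-$ and $su'=\sigma_+\beta_++\sigma_-\beta_-$. Then
$$s\,\frac{d\beta}{ds}=\big[{\rm diag}(\sigma_+,\sigma_-)+O(k/s+s^2)\big]\beta .$$
The integral of the perturbation with respect to $ds/s$ is $O(1/L)$. By Gronwall's inequality, the propagator across the region is
$${\rm diag}\big((L^2k)^{-\sigma_\pm}\big)+O(1/L)\,(L^2k)^{-\bar\sigma}.$$
Hence at $s=1/L$,
$$\beta_\pm=A_\pm k^{1-\sigma_\pm}L^{-\sigma_\pm}+k^{1-\bar\sigma}L^{-\bar\sigma}\big(O(1/L)+o(1)\big).\tag{B1}$$

**The region $s\ge1/L$.** Here $q$ differs from $1/(4\sinh^2\frac s2)$ by at most $ke^{-s}$ times a constant depending on $L$. So the linear map from $\beta(1/L)$ to $(C,D)$ converges to its value at $k=0$. That limiting map has norm $O(L^{\bar\sigma})$, by the same Gronwall estimate on $[1/L,1]$.

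At $k=0$, equation (4) is Legendre's equation in $\coth\frac s2$. It has the solutions
$$u_\pm=\frac{2\Gamma(2\sigma_\pm)}{\Gamma(\sigma_\pm)^2}\,Q_{\sigma_\pm-1}\big(\coth\tfrac s2\big).$$
The standard limits of $Q_\nu$ [15] give $u_\pm=s^{\sigma_\pm}(1+O(s^2))$ for small $s$, and
$$u_\pm=\frac{\Gamma(2\sigma_\pm)}{\Gamma(\sigma_\pm)^2}\big(s-2\gamma_E-2\psi_0(\sigma_\pm)\big)+o(1)\qquad(s\to\infty).$$
Up to the error in (B1), the data of $u$ at $s=1/L$ are those of $\sum_\pm A_\pm k^{1-\sigma_\pm}u_\pm$. This gives (13) with error $k^{1-\bar\sigma}(O(1/L)+o(1))$. Letting $k\to0$ and then $L\to\infty$ completes the proof.

## Appendix C: Evolution through many bounces

We first work with functions of $p\in\mathbb R$, on which $y=-ih\partial_p$. Put $Z=Y^{-4}A$ and
$$\Phi=y^4\big(Ze^{i\Sigma/h}\big)=Ae^{i\Sigma/h}+O(h).$$
The factor $y^4$ lets the singular potential act as a differential operator, since $y^{-2}\Phi=y^2(Ze^{i\Sigma/h})$. Direct differentiation gives
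$$y^j\big(Ze^{i\Sigma/h}\big)=\Big[Y^jZ-ih\Big(jY^{j-1}Z_p+\tfrac{j(j-1)}2Y^{j-2}Y_pZ\Big)+O(h^2)\Big]e^{i\Sigma/h}.$$

Insert this in $(ih\partial_\tau-\omega+y^{-2})\Phi$. The term of order $h^0$ vanishes because $\omega-\mathcal E=Y^{-2}$. The term of order $h$ is $ih\,e^{i\Sigma/h}$ times
$$A_\tau+2YZ_p+5Y_pZ=A_\tau+vA_p+\tfrac12v_pA,\qquad v=2Y^{-3}.$$
Differentiating $\Theta(p,\mathcal E)=\tau$ gives $\mathcal E_\tau+v\mathcal E_p=0$. With the definition (18) of $A$, this makes the displayed expression vanish. The residual is therefore $O(h^2)$, and it is supported in a compact set of $p$ that does not depend on $h$.

Now let $\check\Phi(x)=(2\pi)^{-1/2}\int e^{-ipx}\Phi\,dp$, and restrict it to $\epsilon+\mathbb Z$. By Poisson summation, the restriction corresponds to
$$\sum_ne^{-2\pi in\epsilon}\,\Phi(p+2\pi n),\qquad|p|<\pi .$$
The sum has a bounded number of terms. So all the estimates above hold in the lattice norm, uniformly in ε.

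Since $\check\Phi$ contains the factor $h^4x^4$, it vanishes at $x=0$. By (16), replacing $-g/x^2$ with $V_g$ changes the residual by $O(gh^4)=O(h^2)$.

Each $H_\epsilon$ is bounded and self-adjoint. Duhamel's formula turns a residual $O(h^2)$ in the equation $ih\partial_\tau\Psi=H_\epsilon\Psi$ into an error $O(h)$ on compact time intervals. This proves (19).
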